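\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sa}{\mathfrak{a}}

\begin{document}
\title[The unconditional subsequence property]
{Quotients of Banach spaces with the unconditional subsequence property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every separable Banach space \(Y\) not containing \(\ell_1\) is shown to be a quotient of a separable space \(X\), again not containing \(\ell_1\), in which every normalized weakly null sequence has an unconditional subsequence. When \(Y\) is reflexive, \(X\) can be taken reflexive. A uniformly convex space is also constructed in which such subsequences always exist, but with no common bound on their unconditional constants. This answers two questions of E. Odell.
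\end{abstract}
\maketitle

\section{Introduction}
A Banach space has {\em property} (WU), also called the unconditional subsequence property, if each of its normalized weakly null sequences has an unconditional subsequence. It has {\em uniform} (WU) if these subsequences can always be chosen \(K\)-unconditional for one constant \(K\). B. Maurey and H. Rosenthal \cite{mr} gave the first examples of spaces without (WU), among them a uniformly convex one. W. B. Johnson, B. Maurey and G. Schechtman \cite{jms} proved that \(L_1\) also fails (WU).

The behavior of (WU) under quotient maps was first studied by Johnson \cite{j}. Extending his work, E. Odell \cite{o} proved that all quotients of a space with a shrinking unconditional finite-dimensional decomposition have uniform (WU). He then asked whether (WU) passes from a space not containing \(\ell_1\) to its quotients \cite[Problem 1]{o}. One has to exclude \(\ell_1\), since it has (WU) vacuously and maps onto every separable space. We show that the answer is negative, and that (WU) in fact places no restriction on the separable quotients.

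\begin{Thm}\label{main}
Let \(Y\) be a separable Banach space not containing \(\ell_1\). Then \(Y\) is isomorphic to a quotient of a separable Banach space \(X\) which has uniform {\rm (WU)} and does not contain \(\ell_1\). Moreover, \(X\) can be chosen with separable dual if \(Y^*\) is separable, and reflexive if \(Y\) is reflexive.
\end{Thm}

Each of the three hypotheses on \(Y\) is necessary for the corresponding conclusion, since it is inherited by quotients. Taking for \(Y\) the space of W. T. Gowers and B. Maurey \cite{gm}, we obtain a reflexive space with uniform (WU) having a quotient with no unconditional basic sequence. By duality, every separable reflexive space embeds in the dual of a reflexive space with uniform (WU).

Odell also asked whether (WU) implies uniform (WU) \cite[Problem 3]{o}. For upper estimates on weakly null sequences, uniformity is automatic by theorems of H. Knaust and E. Odell \cite{ko} and D. Freeman \cite{f}. For unconditionality it is not, and a single uniformly convex space answers both questions.

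\begin{Thm}\label{second}
There is a uniformly convex space \(X\), which is an \(\ell_2\)-sum of spaces isomorphic to \(\ell_2\), with the following properties.
\begin{enumerate}
\item Every normalized weakly null sequence in \(X\) has a subsequence equivalent to the \(\ell_2\) basis. In particular, \(X\) has {\rm (WU)}.
\item \(X\) fails uniform {\rm (WU)}.
\item Some quotient of \(X\) fails {\rm (WU)}, and so does \(X^*\).
\end{enumerate}
\end{Thm}

We know of no earlier solution to either problem. The situation is the opposite of that for weakly null trees. W. B. Johnson and B. Zheng \cite{jz} proved that the unconditional tree property passes to the dual and to the quotients of a separable reflexive space. They also gave an example showing that it is strictly stronger than uniform (WU).

The closest predecessors of Theorem \ref{main} concern saturated spaces. Following work of D. Leung \cite{le} and of S. Argyros and V. Felouzis \cite{af}, S. Argyros and T. Raikoftsalis \cite{ar} proved that every separable reflexive space is a quotient of a reflexive \(\ell_p\)-saturated space, and also of a \(c_0\)-saturated one. Saturation provides one good sequence in each subspace, whereas (WU) is a condition on every weakly null sequence. The former does not imply the latter: some \(C(K)\) spaces with \(K\) countable fail (WU) \cite{mr}, although they are \(c_0\)-saturated.

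The paper is arranged as follows. Section \ref{S1} introduces norms which measure the variation of a \(Y\)-valued series in a Tsirelson space of high order. They descend from a construction of J. Lindenstrauss \cite{li} and from the James-type norms of \cite{bho} and \cite{osz}. The order is chosen so large that the Tsirelson basis dominates a subsequence of every weakly null sequence in \(Y\). Section \ref{S2} uses this to prove Theorem \ref{main}, apart from the reflexive case.

That case is treated in Section \ref{S3}. We take from \cite{ar} the representation of the ball of \(Y\) by the branches of a tree, the use of Tsirelson-type sums over incomparable sets, and the subsequent application of the interpolation method of \cite{dfjp}. The new step shows that every block sequence of the interpolation space has a subsequence which is uniformly close, in the norm of the tree space, to one with incomparable supports. The errors need not tend to zero, and they are absorbed by means of two-sided Tsirelson estimates. Section \ref{S4}, which is independent of Sections \ref{S1}--\ref{S3}, contains the proof of Theorem \ref{second}.

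\section{Preliminaries}
All spaces are real, and unexplained terminology follows \cite{lt}. The closed unit ball of \(X\) is \(B_X\). For an infinite \(M\subset\N\), the symbols \([M]\) and \([M]^{<\infty}\) denote its infinite and its finite subsets. For finite sets, \(I<J\) means \(\max I<\min J\). If \(x\) is a function on a set \(\Gamma\) and \(C\subset\Gamma\), we write \(Cx\) for \(\mathbf 1_Cx\). Sequences of coefficients \((a_j)\) are finitely supported.

A sequence \((x_j)\) is \(K\)-{\em unconditional} if \(\|\sum\pm a_jx_j\|\le K\|\sum a_jx_j\|\) for all coefficients and signs. It is {\em suppression} \(K\)-unconditional if \(\|\sum_{j\in A}a_jx_j\|\le K\|\sum a_jx_j\|\) for all coefficients and all sets \(A\), and then it is \(2K\)-unconditional. Both notions are unaffected by rescaling the \(x_j\).

A {\em tree} is a set of finite sequences closed under taking initial parts. A tree with no infinite branch has an ordinal {\em order}, which is countable if the tree is countable. The Schreier families \(S_\xi\), \(1\le\xi<\omega_1\), of \cite{aa} are hereditary, that is, closed under taking subsets. For every \(L\in[\N]\), the family \(S_\xi\cap[L]^{<\infty}\), viewed as a tree of increasing sequences, has order at least \(\omega^\xi\).

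Let \(T_\xi\) be the Tsirelson space defined by \(S_\xi\) and the parameter \(1/2\), and let \((t_n)\) be its normalized basis. We need the following facts, for which we refer to \cite{osz}.
\begin{enumerate}
\item[(T1)] \(T_\xi\) is reflexive, \((t_n)\) is \(1\)-unconditional, and \(\sum_{n\in F}|a_n|\le2\|\sum a_nt_n\|\) for all \(F\in S_\xi\).
\item[(T2)] (Right dominance.) If \((m_i)\), \((n_i)\) are strictly increasing and \(m_i\le n_i\) for all \(i\), then \(\|\sum a_it_{m_i}\|\le\|\sum a_it_{n_i}\|\).
\item[(T3)] (Block stability.) There is an absolute constant \(\kappa\) such that, if \(I_1<\dots<I_d\) are intervals and \(u_l,v_l\) are supported in \(I_l\) with \(\|u_l\|\le\|v_l\|\), then \(\|\sum u_l\|\le\kappa\|\sum v_l\|\).
\end{enumerate}

We shall also use the following theorems.

{\bf Dichotomy} (I. Gasparis \cite{g}). If \(\mathcal F\), \(\G\) are hereditary families of finite subsets of \(\N\) and \(N\in[\N]\), then for some \(L\in[N]\) either \(\mathcal F\cap[L]^{<\infty}\subset\G\) or \(\G\cap[L]^{<\infty}\subset\mathcal F\).

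{\bf Convex unconditionality} (S. Argyros, S. Mercourakis and A. Tsarpalias \cite{amt}). Every normalized weakly null sequence has a subsequence \((y_j)\) with the following property. For each \(\delta>0\) there is \(\eta>0\) such that, if \(\sum|a_j|=1\) and \(\|\sum a_jy_j\|\ge\delta\), then \(\|\sum\pm a_jy_j\|\ge\eta\) for all signs.

{\bf The \(\ell_1\)-index} (J. Bourgain \cite{bo}). Let \(Y\) be separable and not contain \(\ell_1\), and let \(\eta>0\). The finite sequences \((z_i)\) in \(B_Y\) satisfying \(\|\sum a_iz_i\|\ge\eta\sum|a_i|\) for all \((a_i)\) form a tree \(\mathcal T(Y,\eta)\) of countable order.

{\bf Interpolation} (W. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski \cite{dfjp}). Let \(W\) be a weakly compact, convex, symmetric subset of a Banach space \(E\), and let \(\|\cdot\|_k\) be the gauge of \(2^kW+2^{-k}B_E\). The space \(X\) of all \(x\in E\) with \(\|x\|_X=(\sum_{k\ge1}\|x\|_k^2)^{1/2}<\infty\) is reflexive, the inclusion \(X\to E\) is bounded, and \(W\subset B_X\).

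\section{The construction of \(E_\A\)}\label{S1}
Fix a Banach space \(Y\) and an ordinal \(1\le\xi<\omega_1\). Let \(\Gamma\) be the disjoint union of non-empty finite sets \(\Gamma_n\), \(n\in\N\), called {\em levels}, and put \(\Gamma_I=\bigcup_{n\in I}\Gamma_n\). Let \(Q\colon c_{00}(\Gamma)\to Y\) be a linear map which is non-zero on every unit vector \(e_\gamma\).

\begin{Def}
\begin{enumerate}
\item A system is a finite sequence \(\sa=(I_l,C_l)_{l\le d}\), where \(I_1<\dots<I_d\) are non-empty finite intervals of \(\N\) and \(C_l\subset\Gamma_{I_l}\). For \(x\in c_{00}(\Gamma)\) we set
\[\sa(x)=\sum_{l\le d}\|Q(C_lx)\|\,t_{\min I_l}\in T_\xi .\]
\item For an interval \(J\), the restriction \(\sa|J\) consists of the pairs \((I_l\cap J,C_l\cap\Gamma_J)\) for which \(I_l\cap J\neq\emptyset\).
\item A class \(\A\) of systems is admissible if it is closed under restrictions and contains all the one-term systems \((I,\Gamma_I)\) and \((\{n\},\{\gamma\})\), \(\gamma\in\Gamma_n\).
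\end{enumerate}
\end{Def}

Given an admissible class \(\A\), let \(E_\A\) be the completion of \(c_{00}(\Gamma)\) under the norm
\[\|x\|=\sup_{\sa\in\A}\|\sa(x)\|_{T_\xi}.\]
We have \(\|Q(Cx)\|\le\|x\|\) whenever \((I,C)\) is a term of a system in \(\A\). In particular, \(Q\) extends to a contraction from \(E_\A\) to \(Y\). By (T2),
\[\|\sa(\Gamma_Jx)\|\le\|(\sa|J)(x)\|\]
for every interval \(J\). Thus the levels give a bimonotone finite-dimensional decomposition of \(E_\A\). The same inequality shows that, for finite \(J\), the norm of a vector supported in \(\Gamma_J\) is attained at one of the finitely many systems in \(\A\) whose intervals lie in \(J\).

If \(J_1<J_2<\dots\) are finite intervals and \(x_j\) is supported in \(\Gamma_{J_j}\), we call \((x_j)\) a {\em block sequence on} \((J_j)\). In this situation we always write \(p_j=\min J_j\). Note that \(p_j\ge j\).

\begin{Prop}\label{est}
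Let \((x_j)\) be a block sequence on \((J_j)\).
\begin{enumerate}
\item Suppose that \(\|x_j\|\le1\) for all \(j\), and that
\begin{equation}\label{hyp}
\Bigl\|\sum_{j:\,J_j\subset I}a_jQ(Cx_j)\Bigr\|\le\lambda\Bigl\|\sum_{j:\,J_j\subset I}a_jt_{p_j}\Bigr\|
\end{equation}
for all \((a_j)\) and all terms \((I,C)\) of systems in \(\A\). Then
\[\Bigl\|\sum a_jx_j\Bigr\|\le(\lambda+2)\kappa\Bigl\|\sum a_jt_{p_j}\Bigr\|.\]
\item Suppose that there are systems \(\sa_j\), with intervals contained in \(J_j\), such that \(\|\sa_j(x_j)\|=\|x_j\|\) and the concatenation of \(\sa_1,\dots,\sa_n\) is in \(\A\) for every \(n\). Then
\[\Bigl\|\sum a_jx_j\Bigr\|\ge\kappa^{-1}\Bigl\|\sum a_j\|x_j\|\,t_{p_j}\Bigr\|.\]
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let \(x=\sum a_jx_j\) and \(\sa=(I_l,C_l)_{l\le d}\in\A\). Set \(w_l=\sum_{j:\,J_j\subset I_l}a_jt_{p_j}\), a vector supported in \(I_l\). At most two of the intervals \(J_j\) meet \(I_l\) without being contained in it. Call their indices \(j_1(l)\) and \(j_2(l)\), and put
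\[\beta_l^i=|a_{j_i(l)}|\,\|Q(C_lx_{j_i(l)})\|\qquad(i=1,2).\]
Here and below, terms corresponding to a missing index are zero. By \eqref{hyp},
\[\|Q(C_lx)\|\le\lambda\|w_l\|+\beta_l^1+\beta_l^2 .\]
From (T3) and (T1) we get
\[\Bigl\|\sum_l\|w_l\|\,t_{\min I_l}\Bigr\|\le\kappa\Bigl\|\sum_lw_l\Bigr\|\le\kappa\Bigl\|\sum a_jt_{p_j}\Bigr\|.\]
Next let \(u_j=(\sa|J_j)(x_j)\). This vector is supported in \(J_j\) and has norm at most \(1\). For \(i=1,2\), the vector \(\sum_l\beta_l^i\,t_{\min(I_l\cap J_{j_i(l)})}\) is obtained from \(\sum_j|a_j|u_j\) by deleting some coordinates. Hence (T2), (T1) and (T3) give
\[\Bigl\|\sum_l\beta_l^i\,t_{\min I_l}\Bigr\|\le\Bigl\|\sum_j|a_j|u_j\Bigr\|\le\kappa\Bigl\|\sum a_jt_{p_j}\Bigr\|.\]
Adding the three estimates proves (1).

(2) A sufficiently long concatenation maps \(\sum a_jx_j\) to \(\sum|a_j|\sa_j(x_j)\). Since \(\sa_j(x_j)\) is supported in \(J_j\) and has norm \(\|x_j\|\), the assertion follows from (T3).
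\end{proof}

The remaining lemmas show that \eqref{hyp} can be arranged by taking \(\xi\) large. Upper estimates of this kind are familiar from \cite{osz} and \cite{c}. We prove the versions we need.

\begin{Lem}\label{dom}
Let \(P\subset[0,1]^\N\). For \(\delta>0\), let \(\G_\delta\) be the family of finite sets \(F\) for which some \(c\in P\) satisfies \(c_j\ge\delta\) for all \(j\in F\). Assume that there are no \(\delta>0\) and \(L\in[\N]\) with \(S_\xi\cap[L]^{<\infty}\subset\G_\delta\). Then there is \(M\in[\N]\) such that
\[\sum_{j\in M}c_j|a_j|\le6\Bigl\|\sum_{j\in M}a_jt_j\Bigr\|\qquad\text{for all }c\in P\text{ and all }(a_j).\]
\end{Lem}
\begin{proof}
The dichotomy gives infinite sets \(L_1\supset L_2\supset\dots\) with \(\G_{2^{-k}}\cap[L_k]^{<\infty}\subset S_\xi\). Choose \(m_1<m_2<\dots\) with \(m_k\in L_k\), and let \(M=\{m_k:k\in\N\}\). Suppose that \(c\in P\) and \(\|\sum_{j\in M}a_jt_j\|\le1\). Put
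\[A_k=\{j\in M:\ a_j\ne0,\ 2^{-k}<c_j\le2^{1-k}\}.\]
Then \(A_k\setminus\{m_1,\dots,m_{k-1}\}\in S_\xi\), so \(\sum_{j\in A_k}|a_j|\le(k-1)+2\) by (T1). Therefore \(\sum_{j\in M}c_j|a_j|\le\sum_{k\ge1}2^{1-k}(k+1)=6\).
\end{proof}

\begin{Lem}\label{seq}
If \(Y\) is separable and does not contain \(\ell_1\), then there is \(\xi<\omega_1\) with the following property. For every weakly null sequence \((y_j)\) in \(B_Y\) there is \(M\in[\N]\) such that \(\|\sum_{j\in M}a_jy_j\|\le12\|\sum_{j\in M}a_jt_j\|\) for all \((a_j)\).
\end{Lem}
\begin{proof}
Choose \(\xi\ge1\) so that \(\omega^\xi\) exceeds the order of \(\mathcal T(Y,1/n)\) for every \(n\). If \(\liminf\|y_j\|=0\), any \(M\) with \(\sum_{j\in M}\|y_j\|\le1\) will do. Otherwise, (T1) and (T2) allow us to normalize and to pass to a subsequence. So we may assume that \((y_j)\) is normalized and convexly unconditional.

Let \(P\) consist of the sequences \((\max\{y^*(y_j),0\})_j\), \(y^*\in B_{Y^*}\). If \(F\in\G_\delta\) and \(\sum_{j\in F}|a_j|=1\), then \(\|\sum_{j\in F}|a_j|y_j\|\ge\delta\). Hence \(\|\sum_{j\in F}a_jy_j\|\ge\eta\), with \(\eta>0\) depending only on \(\delta\). In other words, \((y_j)_{j\in F}\in\mathcal T(Y,\eta)\). An inclusion \(S_\xi\cap[L]^{<\infty}\subset\G_\delta\) would thus force this tree to have order at least \(\omega^\xi\), which is impossible. So Lemma \ref{dom} applies. Using its conclusion for both \(y^*\) and \(-y^*\) gives the estimate.
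\end{proof}

\begin{Lem}\label{blocks}
If \(Y\) has a shrinking basis, then there is \(\xi<\omega_1\) with the following property. For all finite intervals \(J_1<J_2<\dots\) there is \(M\in[\N]\) such that \(\|\sum_{j\in M}a_jy_j\|\le6\|\sum_{j\in M}a_jt_j\|\) for all \((a_j)\) and all choices of vectors \(y_j\in B_Y\) supported in \(J_j\).
\end{Lem}
\begin{proof}
For a finite interval \(I\), let \(\|y^*\|_I\) be the norm of the restriction of \(y^*\) to the vectors supported in \(I\). This is a \(w^*\)-continuous function of \(y^*\). For \(\delta>0\), consider the countable tree of sequences \(I_1<\dots<I_d\) for which some \(y^*\in B_{Y^*}\) has \(\|y^*\|_{I_l}\ge\delta\) for all \(l\). By \(w^*\)-compactness, an infinite branch would be witnessed by a single functional. This cannot happen, as the basis is shrinking. So the tree has countable order.

Choose \(\xi\ge1\) so that \(\omega^\xi\) exceeds these orders for all \(\delta=1/n\). Then \(P=\{(\|y^*\|_{J_j})_j:y^*\in B_{Y^*}\}\) satisfies the assumption of Lemma \ref{dom}, and the estimate follows.
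\end{proof}

\section{Spaces not containing \(\ell_1\) are quotients of spaces with uniform (WU)}\label{S2}
Throughout this section \(Y\ne\{0\}\) is separable and does not contain \(\ell_1\), and \(\xi\) is given by Lemma \ref{seq}. We take \(\Gamma=\N\) and \(\Gamma_n=\{n\}\), and choose \(Q\) so that \((Qe_n)\) is a dense sequence in the unit sphere of \(Y\). Let \(\A\) be the class of all systems with \(C_l=I_l\), and put \(X=E_\A\).

\begin{Thm}\label{nonrefl}
The map \(Q\colon X\to Y\) is onto, and \(X\) does not contain \(\ell_1\). Every normalized weakly null sequence in \(X\) has a \(15\kappa^2\)-unconditional subsequence which is equivalent to a subsequence of \((t_n)\). If \(Y^*\) is separable, then so is \(X^*\).
\end{Thm}

All the assertions about sequences will come from one lemma.

\begin{Lem}\label{key1}
Let \((x_j)\) be a normalized, coordinatewise null sequence in \(X\) such that \((Qx_j)\) is weakly null. Then \((x_j)\) has a \(15\kappa^2\)-unconditional subsequence which is equivalent to a subsequence of \((t_n)\).
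\end{Lem}
\begin{proof}
Suppose first that \((x_j)\) is a block sequence. Apply Lemma \ref{seq} to \((Qx_j)\). Since \(p_j\ge j\), (T2) shows that the resulting subsequence satisfies \eqref{hyp} with \(\lambda=12\). The class \(\A\) is closed under concatenation of successive systems, so both parts of Proposition \ref{est} apply. For coefficients supported on this subsequence,
\[\kappa^{-1}\Bigl\|\sum a_jt_{p_j}\Bigr\|\le\Bigl\|\sum a_jx_j\Bigr\|\le14\kappa\Bigl\|\sum a_jt_{p_j}\Bigr\|.\]
In general, a subsequence of \((x_j)\) is an arbitrarily small summable perturbation of a normalized block sequence, whose image under \(Q\) is still weakly null. The principle of small perturbations finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonrefl}.]
Since \(\|e_n\|=1\) and \(\|Q\|\le1\), the set \(Q(B_X)\) is dense in \(B_Y\). So \(Q\) is onto. The statement on weakly null sequences is contained in Lemma \ref{key1}.

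The sequence \((t_n)\) is weakly null. Applying Lemma \ref{key1} to subsequences, we therefore obtain the following.
\begin{enumerate}
\item[\((*)\)] A bounded, coordinatewise null sequence \((x_j)\) in \(X\) is weakly null as soon as \((Qx_j)\) is weakly null.
\end{enumerate}
By Rosenthal's \(\ell_1\) theorem, every bounded sequence in \(X\) has a subsequence which converges coordinatewise and has a weakly Cauchy image under \(Q\). Applied to its differences, \((*)\) shows that this subsequence is weakly Cauchy. Hence \(X\) does not contain \(\ell_1\).

Finally, assume that \(Y^*\) is separable. Let \(S\) be the closed linear span of \(Q^*(Y^*)\) and the coordinate functionals. It is separable, and we claim that \(S=X^*\). If not, there are \(x^{**}\in B_{X^{**}}\) vanishing on \(S\) and \(f\in X^*\) with \(x^{**}(f)\ne0\). Goldstine's theorem gives a sequence \((x_j)\) in \(B_X\) such that \(g(x_j)\to0\) for all \(g\in S\), while \(f(x_j)\to x^{**}(f)\). This contradicts \((*)\).
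\end{proof}

The same construction also works with \(\ell_p\) in place of \(T_\xi\).

\begin{Cor}
For \(1<p<\infty\) and a separable Banach space \(Y\), the following are equivalent.
\begin{enumerate}
\item \(Y\) does not contain \(\ell_1\), and each normalized weakly null sequence in \(Y\) has a subsequence dominated by the \(\ell_p\) basis.
\item \(Y\) is a quotient of a space not containing \(\ell_1\) in which each normalized weakly null sequence has a subsequence equivalent to the \(\ell_p\) basis.
\end{enumerate}
\end{Cor}
\begin{proof}
Assume (1). By \cite{ko}, the domination holds with a uniform constant, and this replaces Lemma \ref{seq}. The \(\ell_p\) basis is weakly null, \(1\)-unconditional, and satisfies (T2) and (T3). Nothing else about \((t_n)\) was used in Proposition \ref{est} or in this section, so (2) follows.

Assume (2), and let \(Q\) be the quotient map. An \(\ell_1\) sequence in \(Y\) would lift to an \(\ell_1\) sequence, so there is none. Let \((y_j)\) be normalized and weakly null in \(Y\). After passing to a subsequence, it lifts to a weakly Cauchy sequence \((x_j)\). Choose \(z_j\) in the convex hull of \(\{x_i:i\ge j\}\) with \(\|Qz_j\|\le2^{-j}\). Then \((x_j-z_j)\) is semi-normalized and weakly null, so it has an \(\ell_p\) subsequence. Since \(y_j=Q(x_j-z_j)+Qz_j\), we get (1).
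\end{proof}

\section{Reflexive spaces are quotients of reflexive spaces with uniform (WU)}\label{S3}
The following result, together with Theorem \ref{nonrefl}, proves Theorem \ref{main}.

\begin{Thm}\label{refl}
Every separable reflexive space \(Y\) is isomorphic to a quotient of a separable reflexive space \(X\) in which, for every \(\epsilon>0\), each normalized weakly null sequence has a suppression \((2+\epsilon)\)-unconditional subsequence.
\end{Thm}

By M. Zippin's theorem \cite{z}, \(Y^*\) embeds in a reflexive space with a basis. So \(Y\) is a quotient of such a space, and we may assume that \(Y\) itself has a normalized bimonotone basis \((b_n)\). This basis is shrinking and boundedly complete. Let \(\xi\) be given by Lemma \ref{blocks}.

{\bf Notation}. Let \(\Gamma_n\) be the set of sequences \(s=(s_1,\dots,s_n)\) such that each \(s_i\) is an odd multiple of \(2^{-i-3}\) and
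\[\Bigl\|\sum_{i\le m}s_ib_i\Bigr\|\le1-2^{-m-3}\qquad\text{for all }m\le n.\]
For such \(s\) put \(|s|=n\) and \(Qe_s=s_nb_n\). We order \(\Gamma=\bigcup\Gamma_n\) by extension. The levels are finite, and each \(s\in\Gamma_n\) can be extended by \(s_{n+1}=2^{-n-4}\). The infinite branches of \(\Gamma\) form a compact metrizable space \(\Omega\) in the product topology. For every \(\omega\in\Omega\), the series \(\sum\omega_ib_i\) converges, since its partial sums are bounded.

A set \(C\subset\Gamma\) is {\em convex} if every node lying between two nodes of \(C\) belongs to \(C\). Two sets are {\em incomparable} if no node of one is comparable with a node of the other. Intersections of convex sets are convex, and so are unions of pairwise incomparable convex sets. A {\em segment} is a convex chain, that is, a set \(\{\omega|n:n\in I\}\) with \(\omega\in\Omega\) and \(I\) a possibly empty or infinite interval.

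Let \(\A\) be the admissible class of systems whose sets \(C_l\) are convex and pairwise incomparable, and put \(E=E_\A\). At most one set of such a system meets a given segment. So for a finite segment \(r=\{\omega|n:n\in I\}\), bimonotonicity gives
\begin{equation}\label{seg}
\|\mathbf 1_r\|_E=\Bigl\|\sum_{i\in I}\omega_ib_i\Bigr\|\le1 .
\end{equation}
It follows that \(\mathbf 1_r\in B_E\) for infinite segments too. Let \(W\subset B_E\) be the closed convex hull of the vectors \(\pm\mathbf 1_r\), where \(r\) runs over the finite segments.

\begin{Lem}\label{basic}
\begin{enumerate}
\item If \(D\) is convex, then \(x\mapsto Dx\) is a contraction on \(E\) which maps \(W\) into \(W\).
\item Every block sequence \((z_j)\) in \(B_E\) has a subsequence along which \(\|\sum a_jz_j\|_E\le8\kappa\|\sum a_jt_{p_j}\|\).
\item If the sets \(D_j\subset\Gamma_{J_j}\) are convex and pairwise incomparable, where \(J_1<J_2<\dots\) are finite intervals, and \(x_j=D_jx_j\), then
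\[\Bigl\|\sum a_jx_j\Bigr\|_E\ge\kappa^{-1}\Bigl\|\sum a_j\|x_j\|_E\,t_{p_j}\Bigr\|.\]
\item \(W\) is weakly compact.
\item If \(y\in Y\) and \(\|y\|\le1/2\), then \(\|y-Qw\|\le1/4\) for some \(w\in W\).
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Replacing every \(C_l\) by \(C_l\cap D\) keeps a system in \(\A\), and \(D\cap r\) is a segment whenever \(r\) is.

(2) For each term \((I,C)\) of a system in \(\A\), the vector \(Q(Cz_j)\) lies in \(B_Y\) and is supported in \(J_j\). By Lemma \ref{blocks} and (T2), one subsequence satisfies \eqref{hyp} with \(\lambda=6\) for all such terms at once. Now apply Proposition \ref{est}(1).

(3) Take a system with intervals in \(J_j\) at which the norm of \(x_j\) is attained, and intersect its sets with \(D_j\). The resulting systems can be concatenated within \(\A\), so Proposition \ref{est}(2) applies.

(4) By (2) and a gliding hump argument, bounded coordinatewise null sequences in \(E\) are weakly null. Any sequence of finite segments has a subsequence \((r_j)\) converging pointwise to a segment \(r\), and then \(\mathbf 1_{r_j}\to\mathbf 1_r\) weakly. Krein's theorem on closed convex hulls gives (4).

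(5) Write \(y=\sum a_ib_i\), and choose odd multiples \(\omega_i\) of \(2^{-i-3}\) with \(|\omega_i-a_i|\le2^{-i-3}\). The partial sums of \(\sum\omega_ib_i\) have norm at most \(5/8\), so \(\omega\in\Omega\). Also \(\|y-\sum\omega_ib_i\|\le1/8\). Take \(w=\mathbf 1_r\), where \(r\) is a long initial segment of \(\omega\).
\end{proof}

Let \(X\) be the reflexive space obtained by interpolation from \(W\subset E\). Its defining norms satisfy
\begin{equation}\label{equiv}
(2^k+1)^{-1}\|x\|_E\le\|x\|_k\le2^k\|x\|_E .
\end{equation}
By Lemma \ref{basic}(1), the projection onto a convex set is a contraction for every \(\|\cdot\|_k\). Dominated convergence then shows that the levels give a bimonotone decomposition of \(X\), so \(X\) is separable. Since \(W\subset B_X\), Lemma \ref{basic}(5) and the usual iteration show that \(Q\) maps \(X\) onto \(Y\).

It remains to find unconditional subsequences. We first separate the supports of a block sequence, using measures on the set of branches in the spirit of \cite{af} and \cite{ar}.

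\begin{Lem}\label{split}
Let \((x_j)\) be a block sequence on \((J_j)\) in \(B_X\), and let \(\delta>0\). There are \(M\in[\N]\) and pairwise incomparable convex sets \(D_j\subset\Gamma_{J_j}\), \(j\in M\), such that \(\|x_j-D_jx_j\|_E\le\delta\) for all \(j\in M\).
\end{Lem}
\begin{proof}
Fix \(k\) with \(2^{2-k}\le\delta/2\), and let \(\eta=2^{-k-2}\delta\). Since \(\|x_j\|_k\le1\), we can write
\[x_j=2^kw_j+z_j,\qquad\|z_j\|_E\le2^{1-k},\qquad w_j=\sum_h\lambda_{jh}\mathbf 1_{r_{jh}},\]
where the last sum is finite, \(\sum_h|\lambda_{jh}|\le1\), and the \(r_{jh}\) are finite segments. After projecting onto \(\Gamma_{J_j}\), we may assume that \(r_{jh}\subset\Gamma_{J_j}\). Choose a branch containing \(r_{jh}\), and let \(\mu_j\) be the measure on \(\Omega\) obtained by placing the mass \(|\lambda_{jh}|\) at this branch, for each \(h\). Passing to a subsequence, we assume that \((\mu_j)\) is \(w^*\)-convergent to a positive measure \(\nu\).

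The sets
\[U_j=\Bigl\{\omega\in\Omega:\Bigl\|\sum_{i\in J_j}\omega_ib_i\Bigr\|>\eta\Bigr\}\]
are clopen. Each branch lies in only finitely many of them, because its series converges. Hence \(\nu(U_j)\to0\). Also \(\mu_j(V)\to\nu(V)\) for every clopen set \(V\). We can therefore choose \(M=\{j_1<j_2<\dots\}\) inductively so that
\[\nu(U_{j_m})<2^{-m}\eta\quad\text{and}\quad\mu_{j_m}(V_{j_m})<\eta,\qquad\text{where }V_{j_m}=\bigcup_{l<m}U_{j_l}.\]

Let \(j\in M\). Whether a branch belongs to \(V_j\) depends only on its first \(p_j-1\) entries. Define \(D_j\) to be the set of nodes \(s\in\Gamma_{J_j}\) such that
\[\Bigl\|\sum_{i=p_j}^{|s|}s_ib_i\Bigr\|>\eta\]
and the branches through \(s\) lie outside \(V_j\). By bimonotonicity, \(D_j\) is upward closed in \(\Gamma_{J_j}\), and hence convex. Every branch meeting \(D_j\) lies in \(U_j\setminus V_j\). The sets \(U_j\setminus V_j\), \(j\in M\), are pairwise disjoint, so the \(D_j\) are pairwise incomparable.

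Each \(r_{jh}\setminus D_j\) is an initial part of \(r_{jh}\), so its indicator has norm at most \(1\) in \(E\). Suppose that this part is non-empty and that the branch chosen for \(r_{jh}\) is outside \(V_j\). Then its last node \(s\) satisfies \(\|\sum_{i=p_j}^{|s|}s_ib_i\|\le\eta\), and by \eqref{seg} the indicator has norm at most \(\eta\). Consequently
\[\|w_j-D_jw_j\|_E\le\eta+\mu_j(V_j)\le2\eta,\]
and \(\|x_j-D_jx_j\|_E\le2^{k+1}\eta+2\|z_j\|_E\le\delta\).
\end{proof}

\begin{Lem}\label{finitek}
Let \((x_j)\) be a normalized block sequence in \(X\), let \(n\in\N\) and let \(\epsilon>0\). There is \(M\in[\N]\) such that
\[\Bigl\|\sum_{j\in A}a_jx_j\Bigr\|_k\le(1+\epsilon)\Bigl\|\sum_{j\in M}a_jx_j\Bigr\|_k+\epsilon\max_j|a_j|\]
for all \(k\le n\), all \(A\subset M\) and all \((a_j)\).
\end{Lem}
\begin{proof}
If \(\liminf\|x_j\|_E=0\), choose \(M\) with \(\sum_{j\in M}\|x_j\|_E\le2^{-n}\epsilon\) and use \eqref{equiv}. So assume that \(\|x_j\|_E\ge2c>0\) for all \(j\). Fix \(\theta\in(0,1)\) with \((1+\theta)/(1-\theta)\le1+\epsilon\). Then fix \(\delta\in(0,c)\) with
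\[8\kappa^2\delta c^{-1}\,2^n(2^n+1)\le\theta .\]
Apply Lemma \ref{split}, and write \(x_j'=D_jx_j\) and \(z_j=x_j-x_j'\). Thus \(\|x_j'\|_E\ge c\) and \(\|z_j\|_E\le\delta\). By parts (2) and (3) of Lemma \ref{basic}, we can shrink \(M\) so that, for all coefficients supported in \(M\),
\[\Bigl\|\sum a_jz_j\Bigr\|_E\le8\kappa\delta\Bigl\|\sum a_jt_{p_j}\Bigr\|\le8\kappa^2\delta c^{-1}\Bigl\|\sum a_jx_j'\Bigr\|_E .\]
By \eqref{equiv}, this implies \(\|\sum a_jz_j\|_k\le\theta\|\sum a_jx_j'\|_k\) for all \(k\le n\). The set \(\bigcup_{j\in A}D_j\) is convex, so the projection onto it is a contraction for \(\|\cdot\|_k\). We conclude that
\begin{align*}
\Bigl\|\sum_{j\in A}a_jx_j\Bigr\|_k&\le(1+\theta)\Bigl\|\sum_{j\in A}a_jx_j'\Bigr\|_k\le(1+\theta)\Bigl\|\sum_{j\in M}a_jx_j'\Bigr\|_k\\
&\le\frac{1+\theta}{1-\theta}\Bigl\|\sum_{j\in M}a_jx_j\Bigr\|_k .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{refl}.]
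By the principle of small perturbations, it suffices to show that a normalized block sequence \((x_j)\) in \(X\) has a suppression \((2+3\epsilon)\)-unconditional subsequence for every \(\epsilon>0\).

Set \(M_0=\N\) and \(k_0=0\). Given \(M_{m-1}\) and \(k_{m-1}\), let \(u_m=x_{\min M_{m-1}}\), and choose \(k_m>k_{m-1}\) with
\begin{equation}\label{tail}
\Bigl(\sum_{k>k_m}\|u_m\|_k^2\Bigr)^{1/2}\le2^{-m}\epsilon .
\end{equation}
Then choose an infinite \(M_m\subset M_{m-1}\setminus\{\min M_{m-1}\}\) for which the conclusion of Lemma \ref{finitek} holds with \(n=k_m\) and with \(2^{-m}k_m^{-1/2}\epsilon\) in place of \(\epsilon\). Define
\[|x|_m=\Bigl(\sum_{k_{m-1}<k\le k_m}\|x\|_k^2\Bigr)^{1/2},\]
so that \(\|x\|_X^2=\sum_m|x|_m^2\).

Let \(x=\sum a_iu_i\) with \(\|x\|_X=1\), and let \(A\subset\N\). Projections onto intervals of levels are contractions for every \(\|\cdot\|_k\). Therefore \(|a_i|\le1\) for all \(i\), and both \(|a_mu_m|_m\) and \(|\sum_{i>m}a_iu_i|_m\) are at most \(|x|_m\). For \(i>m\), the vector \(u_i\) is one of the \(x_j\) with \(j\in M_m\). Splitting \(A\) into the indices \(i<m\), \(i=m\) and \(i>m\), we obtain
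\[\Bigl|\sum_{i\in A}a_iu_i\Bigr|_m\le\sum_{i<m}|u_i|_m+|x|_m+(1+\epsilon)|x|_m+2^{-m}\epsilon .\]
Now take \(\ell_2\) norms in \(m\). By \eqref{tail}, the first term contributes at most
\[\sum_i\Bigl(\sum_{m>i}|u_i|_m^2\Bigr)^{1/2}\le\epsilon .\]
Hence \(\|\sum_{i\in A}a_iu_i\|_X\le2+3\epsilon\).
\end{proof}

\section{(WU) does not imply uniform (WU)}\label{S4}
We now prove Theorem \ref{second}. The starting point is a variant of the Maurey--Rosenthal norm \cite{mr} which satisfies an upper \(\ell_2\) estimate. As in \cite{mr}, uniform convexity is then gained by interpolation.

{\bf Notation}. Fix an infinite set \(\Lambda=\{m_1<m_2<\dots\}\subset\N\) with \(\sum_{i<j}(m_i/m_j)^{1/2}\le1/2\). Fix also an injection \(\sigma\) into \(\Lambda\), defined on all finite sequences of finite subsets of \(\N\), including the empty sequence. A sequence \(F_1<\dots<F_N\) is {\em special} if \(|F_j|=\sigma(F_1,\dots,F_{j-1})\) for every \(j\le N\). Every infinite subset of \(\N\) contains special sequences of all lengths.

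For a non-empty finite set \(F\), put \(u_F=|F|^{-1/2}\mathbf 1_F\). For a special sequence of length \(N\), put
\[u^+=\sum_{j\le N}u_{F_j},\qquad u^-=\sum_{j\le N}(-1)^ju_{F_j}.\]
Let \(\mathcal K\) be the set of all vectors \(Iu^+/\|Iu^+\|_2\), where \(u^+\) comes from a special sequence, \(I\) is an interval and \(Iu^+\ne0\). Let \(G\) be the completion of \(c_{00}\) under
\[\|x\|_G=\sup_{g\in\mathcal K}|\langle g,x\rangle| .\]
Since \(\mathcal K\) contains the unit vectors, \(\|x\|_\infty\le\|x\|_G\le\|x\|_2\).

\begin{Lem}\label{MR}
\begin{enumerate}
\item Interval projections are contractions on \(G\), and \(\|\sum x_j\|_G^2\le\sum\|x_j\|_G^2\) for successive blocks \(x_j\).
\item For a special sequence of length \(N\), we have \(\|u^+\|_G=\sqrt N\) and \(\|u^-\|_G\le11\).
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The set \(\mathcal K\) is closed under normalized restrictions to intervals. So \(|\langle g,Ix\rangle|\le\|Ig\|_2\|x\|_G\) for \(g\in\mathcal K\) and every interval \(I\). Both claims follow, the second by the Cauchy--Schwarz inequality.

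(2) The equality holds because \(u^+/\sqrt N\in\mathcal K\) and \(\|u^+\|_2=\sqrt N\). For the inequality we use
\begin{equation}\label{inner}
0\le\langle u_F,u_{F'}\rangle\le\min\{|F|/|F'|,\ |F'|/|F|\}^{1/2}.
\end{equation}
The numbers \(|F_j|\) are distinct elements of \(\Lambda\), and \(m_{i+1}\ge4m_i\). Summing two geometric series, we get \(|\langle u_F,u^-\rangle|\le4\) for every non-empty finite set \(F\).

Each \(g\in\mathcal K\) is a combination, with coefficients in \([0,1]\), of at most two vectors of the form \(u_F\) and a vector \(v=\sum_{i\in H}u_{F_i'}\). Here \((F_i')\) is special and \(H\) is an interval of indices. It therefore suffices to show that \(|\langle v,u^-\rangle|\le3\).

By \eqref{inner} and the choice of \(\Lambda\), the pairs \((i,j)\) with \(|F_i'|\ne|F_j|\) contribute at most \(1\) in total. Let \(h\) be the length of the longest common initial part of the two special sequences. Since \(\sigma\) is injective, \(|F_i'|=|F_j|\) forces \(i=j\le h+1\). The pairs with \(i=j\le h\) contribute the sum of \((-1)^j\) over an interval, and the pair \(i=j=h+1\) contributes at most \(1\). This gives the bound \(3\).
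\end{proof}

Let \(Z\) be the real interpolation space \((\ell_2,G)_{1/2,2}\). Since \(\ell_2\subset G\), an equivalent norm on \(Z\) is given by
\begin{equation}\label{K}
\Bigl(\sum_{k\ge1}\inf_v\bigl\{4^{-k}\|x-v\|_2^2+4^k\|v\|_G^2\bigr\}\Bigr)^{1/2}.
\end{equation}
By a theorem of B. Beauzamy (\cite{be}; see also \cite[II, Section 2.g]{lt}), a real interpolation space with parameters \(0<\theta<1\) and \(1<p<\infty\) has an equivalent uniformly convex norm if one of the two end spaces is uniformly convex. Let \(\|\cdot\|_Z\) be such a norm on \(Z\). There is a constant \(C\ge1\) such that
\begin{gather}
C^{-1}\|x\|_G\le\|x\|_Z\le C(\|x\|_2\|x\|_G)^{1/2}\qquad(x\in\ell_2),\label{Z1}\\
\Bigl\|\sum x_j\Bigr\|_Z\le C\Bigl(\sum\|x_j\|_Z^2\Bigr)^{1/2}\qquad\text{for successive blocks }x_j.\label{Z2}
\end{gather}
Indeed, \eqref{Z1} consists of the standard interpolation inequalities. For \eqref{Z2}, note that if \(x\) is supported in an interval, then Lemma \ref{MR}(1) allows us to take \(v\) in \eqref{K} supported in the same interval. We then add the decompositions of the \(x_j\) and use the upper \(\ell_2\) estimates in \(\ell_2\) and in \(G\). Formula \eqref{K} also shows that interval projections are uniformly bounded on \(Z\).

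By Lemma \ref{MR}(2) and \eqref{Z1}, a special sequence of length \(N\) satisfies
\begin{equation}\label{pm}
\|u^+\|_Z\ge C^{-1}N^{1/2},\qquad\|u^-\|_Z\le4CN^{1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{second}.]
Let \(H_k\) be \(\ell_2\) with the equivalent norm
\[\|w\|_{H_k}=\bigl(4^{-k}\|w\|_2^2+4^k\|w\|_Z^2\bigr)^{1/2},\]
and let \(X=(\sum_{k\ge1}H_k)_{\ell_2}\). This space embeds isometrically in \(\ell_2(\ell_2\oplus_2Z)\), so it is uniformly convex. We write \(x(k)\) for the component of \(x\in X\) in \(H_k\), and regard \(x\) as a function on \(\N^2\).

(1) Let \((x_j)\) be normalized and weakly null. The projections onto the squares \([1,n]^2\) have finite rank and converge strongly to the identity. After passing to a subsequence and perturbing, we may thus assume that \(x_j\) is supported in \([1,n_j]^2\setminus[1,n_{j-1}]^2\), where \(n_0<n_1<\dots\). For each \(k\), the non-zero vectors among the \(x_j(k)\) are then successive blocks. By \eqref{Z2},
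\[\Bigl\|\sum a_jx_j\Bigr\|\le C\Bigl(\sum a_j^2\Bigr)^{1/2}.\]
Suppose that for some \(k\) and some \(c>0\) we have \(\|x_j(k)\|_2\ge c\) along a subsequence. Along it, \(\|\sum a_jx_j\|\ge2^{-k}c(\sum a_j^2)^{1/2}\), and we are done. Otherwise \(x_j(k)\to0\) in \(H_k\) for every \(k\). A subsequence is then a small perturbation of normalized vectors supported on disjoint sets of summands, and it is again equivalent to the \(\ell_2\) basis.

(2) Given \(N\), choose \(k\) with \(4^k\ge N^{1/2}\). The unit vectors of \(H_k\) form a semi-normalized weakly null sequence in \(X\). Every subsequence of it supports a special sequence of length \(N\). For this special sequence, \eqref{pm} gives
\[\|u^+\|_{H_k}\ge2^kC^{-1}N^{1/2},\qquad\|u^-\|_{H_k}\le2^{-k}N^{1/2}+2^k\,4CN^{1/4}\le2^k\,5CN^{1/4}.\]
So no subsequence is \(K\)-unconditional with \(K<N^{1/4}/(5C^2)\). As \(N\) is arbitrary, \(X\) fails uniform (WU).

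(3) The formula \(Qx=\sum_kx(k)\) defines a contraction from \(X\) to \(Z\), by the Cauchy--Schwarz inequality. Let \(Y\) be its range, equipped with the quotient norm. Then \(c_{00}\) is dense in \(Y\), and
\[\|y\|_Z\le\|y\|_Y\le\|y\|_{H_k}\qquad(y\in\ell_2,\ k\ge1).\]
In particular, the unit vectors \((e_n)\) are semi-normalized and weakly null in \(Y\). Given \(N\), take \(k\ge1\) with \(N^{1/8}\le2^k\le2N^{1/8}\). By \eqref{pm}, every special sequence of length \(N\) satisfies
\[\|u^+\|_Y\ge C^{-1}N^{1/2},\qquad\|u^-\|_Y\le9CN^{3/8}.\]
Every infinite subset of \(\N\) contains such sequences for all \(N\). Hence \((e_n)\) has no unconditional subsequence, and \(Y\) fails (WU).

The coordinate functionals \((e_n^*)\) on \(Y\) are semi-normalized and \(w^*\)-null. They are weakly null because \(Y\) is reflexive. Regard \(u^\pm\) as linear combinations of them. Since \(u^+/\sqrt N\in\mathcal K\), we have \(\|u^+\|_{Y^*}\le CN^{1/2}\). Since \(\langle u^-,u^-\rangle=N\), we have \(\|u^-\|_{Y^*}\ge N^{5/8}/(9C)\). So \((e_n^*)\) has no unconditional subsequence either. As \(Y^*\) embeds in \(X^*\), the space \(X^*\) fails (WU).
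\end{proof}

\begin{remark}
We do not know whether the space \(X\) in Theorem \ref{main} can be taken superreflexive whenever \(Y\) is superreflexive. Theorem \ref{second} shows only that certain superreflexive spaces without {\rm (WU)} are quotients of superreflexive spaces with {\rm (WU)}.
\end{remark}

\end{document}
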